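# A short proof of Gordan's lemma up to symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Römer proved that if a nonnegative rational cone in $\mathbb R^\infty$ is generated by finitely many orbits of the infinite symmetric group, then so is its monoid of lattice points. We deduce this from one counting inequality and one application of the classical Gordan lemma. The idea is to cut a lattice point into small $0/1$ vectors. For sums of these vectors, membership in the cone is decided by a fixed finite-dimensional projection. The same argument proves Le's extension to cones with arbitrary signs.

## 1. Introduction

Let $\mathbb R^\infty$ and $\mathbb Z^\infty$ be the sets of finitely supported real and integer sequences indexed by $\mathbb N=\{1,2,\dots\}$. The group $\mathrm{Sym}$ of permutations of $\mathbb N$ that move finitely many elements acts on them by permuting coordinates. We write $\operatorname{cone}(X)$ for the set of finite nonnegative linear combinations of elements of $X$. A monoid $M\subseteq\mathbb Z^\infty$ is *normal* if $u\in\mathbb Z^\infty$, $k\in\mathbb N$ and $ku\in M$ imply $u\in M$.

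The main theorem of Le and Römer [5, Theorem 6.1] is the following equivariant Gordan lemma.

**Theorem 1.** *Let $A\subset\mathbb Z^\infty_{\ge0}$ be finite and let $C=\operatorname{cone}(\mathrm{Sym}(A))$. Then $M=C\cap\mathbb Z^\infty$ is a normal monoid generated by finitely many $\mathrm{Sym}$-orbits.*

These cones are exactly the nonnegative "$\mathrm{Sym}$-equivariantly finitely generated rational cones" of [5]. Indeed, each of the finitely many orbit representatives generating such a cone is a nonnegative combination of finitely many rational vectors of the cone, and we may clear denominators.

Le and Römer conjectured that nonnegativity is unnecessary [5, Conjecture 1.4], and Le [4] proved this.

**Theorem 2.** *The conclusion of Theorem 1 holds for every finite $A\subset\mathbb Z^\infty$.*

### Previous proofs

Ananiadi [1] proved a local version of Theorem 1 for one generator in $\mathbb Z^2_{\ge0}$. The proofs of the full statement known to me are those in [5] and [4].

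The proof in [5] studies the chains $(C\cap\mathbb R^n)_n$ and $(M\cap\mathbb Z^n)_n$, in three stages.

1. Carathéodory's theorem and double counting show that, for large $n$, every point of $C\cap\mathbb R^n$ has two coordinates that can be merged without leaving $C$ (Lemma 6.2).
2. A splitting argument shows that merging preserves irreducibility in $M$. The Hilbert bases of the monoids $M\cap\mathbb Z^n$ are finite by Gordan's lemma, and descent on $n$ bounds their norms (Lemmas 6.3 and 6.5).
3. Local–global principles for cones and monoids, derived from work of Kahle, Le and Römer [3], connect the chains with their limits (Corollary 2.2 and Lemma 5.1).

For Theorem 2, Le [4] develops local–global principles without nonnegativity. He also classifies the non-pointed symmetric cones and the non-positive symmetric normal monoids, which his method treats separately.

### What is new

The theorems are known; the contribution is the proof. Its new ingredient is the following fact. Suppose the vectors in $A\subset\mathbb Z^\infty_{\ge 0}$ have at most $r$ nonzero entries.

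> If $z$ is a sum of unit vectors from $\{e_1,\dots,e_r\}$ and of $0/1$ vectors with exactly $r$ ones, then whether $z\in C$ depends only on $z_1,\dots,z_r$ and $\sum_i z_i$.

Every nonnegative integer vector is such a sum after a permutation, so the problem becomes finite-dimensional in one step.

None of the three stages above is needed. The proof uses no chains, Carathéodory theorem, merging, irreducible elements or descent on the dimension. Since irreducible elements play no role, non-pointed cones need no separate treatment in Theorem 2. Besides the classical theorems of Gordan and Minkowski–Weyl, we use only Rado's description of the permutohedron, whose short proof is included.

The device of cutting a vector into pieces of finitely many types and decomposing the vector of type counts comes from the work of Santos and Sturmfels on Graver complexity [7]. Comparing sums of $0/1$ vectors with partial sums is in the spirit of the Gale–Ryser theorem. Neither result is used here.

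## 2. Notation and two classical facts

Write $[n]=\{1,\dots,n\}$, and identify $\mathbb R^n$ with the vectors supported in $[n]$. For $x\in\mathbb R^\infty$ and $L\subseteq\mathbb N$, put
$$x(L)=\sum_{i\in L}x_i,\qquad s_l(x)=x_1+\dots+x_l,\qquad \|x\|=\sum_i|x_i|.$$
"Decreasing" means weakly decreasing.

**Gordan's lemma.** *Let $K\subseteq\mathbb R^d$ be a cone generated by finitely many integer vectors, and let $\tau_1,\dots,\tau_m\in\mathbb Z^d$. Then the monoid $\{\nu\in\mathbb Z^m_{\ge0}:\sum_i\nu_i\tau_i\in K\}$ is finitely generated.*

This is the usual finite-dimensional statement. By Minkowski–Weyl, $K$ is defined by finitely many rational linear inequalities, so the monoid consists of the lattice points of a rational polyhedral cone in $\mathbb R^m$. See [2, Theorem 1.15, Proposition 1.69 and Lemma 2.9].

**Rado's theorem** [6]. *Let $w,z\in\mathbb R^n$, with $w$ decreasing. If $z(L)\le s_{|L|}(w)$ for all $L\subseteq[n]$, with equality for $L=[n]$, then $z$ is a convex combination of permutations of $w$.*

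*Proof.* Otherwise some $y\in\mathbb R^n$ satisfies $\langle y,z\rangle>\langle y,\sigma w\rangle$ for all permutations $\sigma$ of $[n]$. Permuting $y$ and $z$ simultaneously, we may assume that $y$ is decreasing. Summation by parts then gives the contradiction
$$\langle y,w-z\rangle=\sum_{l<n}(y_l-y_{l+1})\bigl(s_l(w)-s_l(z)\bigr)\ge0.\qquad\square$$

## 3. Proof of Theorem 1

Fix $r\ge1$ such that every vector in $A$ has at most $r$ nonzero entries. For a finite set $H\subset\mathbb N$, an **$H$-tile** is either a unit vector $e_i$ with $i\in H$, or a $0/1$ vector with exactly $r$ ones, in any positions. Sums of tiles may have repeated terms.

**Lemma.** *Let $w\in\mathbb R^r_{\ge0}$ be decreasing, and let $z$ be a sum of $H$-tiles with $\|z\|\le\|w\|$. If*
$$z(L)\le s_{|L|}(w)\tag{$*$}$$
*holds for all $L\subseteq H$, then it holds for all finite $L\subset\mathbb N$.*

*Proof.* Let $L$ be a counterexample of least size $l$. Then $l<r$, since otherwise $s_l(w)=\|w\|\ge z(L)$. By hypothesis there is some $j\in L\setminus H$. Since $L\setminus\{j\}$ satisfies $(*)$ and $L$ does not, we have $z_j>w_l$.

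Exactly $z_j$ tiles of the sum have a one in position $j$. As $j\notin H$, each of them has $r$ ones, of which at least $r-l$ lie outside $L$. Therefore
$$\|z\|\ \ge\ z(L)+(r-l)z_j\ >\ s_l(w)+(r-l)w_l\ \ge\ \|w\|,$$
a contradiction. $\square$

*Proof of Theorem 1.* The monoid $M$ is normal because $C$ is a cone. Integer vectors of bounded norm form finitely many orbits, so it suffices to show that $M$ is generated by elements of bounded norm.

Replacing the vectors of $A$ by permutations, assume that they are decreasing vectors in $\mathbb R^r$. Take $H=[r]$, say "tile" for "$H$-tile", and define the linear map
$$\pi:\mathbb R^\infty\to\mathbb R^{r+1},\qquad \pi(x)=\bigl(x_1,\dots,x_r,\ x(\mathbb N)\bigr).$$

**Step 1. Every $u\in\mathbb Z^\infty_{\ge0}$ is, after a permutation, a sum of tiles.**

As long as there are at least $r$ positive entries, subtract $1$ from $r$ of them. Fewer than $r$ positive entries remain at the end. Permute their positions into $[r]$.

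**Step 2. If $z$ is a sum of tiles and $\pi(z)\in\pi(C)$, then $z\in C$.**

Write $\pi(z)=\pi(c)$, where $c=\sum_k\lambda_k\sigma_k(a_k)$ with $\lambda_k\ge0$, $\sigma_k\in\mathrm{Sym}$ and $a_k\in A$. Put $w=\sum_k\lambda_ka_k$. This is a decreasing vector in $C\cap\mathbb R^r$, and $\|z\|=\|c\|=\|w\|$. Since each $a_k$ is decreasing, every $L\subseteq[r]$ satisfies
$$z(L)=c(L)\le\sum_k\lambda_ks_{|L|}(a_k)=s_{|L|}(w).$$
By the Lemma, $(*)$ holds for all finite $L$. By Rado's theorem, applied in any $\mathbb R^n$ containing $z$ and $w$, the vector $z$ is a convex combination of permutations of $w$. Hence $z\in C$.

**Step 3. Regroup the tiles.**

Call $\pi(t)$ the *type* of a tile $t$. The map $\pi$ takes finitely many values on integer vectors of bounded norm. So there are finitely many types $\tau_1,\dots,\tau_m$, and the cone $\pi(C)$ is generated by the finite set $\pi(\mathrm{Sym}(A))$. By Gordan's lemma, the monoid
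$$N=\Bigl\{\nu\in\mathbb Z^m_{\ge0}:\ \sum_i\nu_i\tau_i\in\pi(C)\Bigr\}$$
is generated by its elements of norm at most some constant $b$.

Let $u\in M$. By Step 1 and symmetry, we may assume that $u$ is a sum of tiles, say with $\nu_i$ tiles of type $\tau_i$. Then $\sum_i\nu_i\tau_i=\pi(u)$, so $\nu\in N$. Write
$$\nu=\nu^{(1)}+\dots+\nu^{(h)},\qquad \nu^{(k)}\in N,\quad\|\nu^{(k)}\|\le b.$$
Divide the tiles of $u$ into $h$ groups, the $k$th containing $\nu^{(k)}_i$ tiles of type $\tau_i$ for each $i$. The sum $z^{(k)}$ of the $k$th group satisfies $\pi(z^{(k)})\in\pi(C)$, so $z^{(k)}\in M$ by Step 2. Thus $u=z^{(1)}+\dots+z^{(h)}$ is a sum of elements of $M$ of norm at most $rb$. $\square$

**Example.** Take $A=\{(2,1)\}$ and $r=2$. The vector $e_3$ is not in $C$, although $\pi(e_3)=\pi\bigl(\tfrac13(2e_3+e_4)\bigr)\in\pi(C)$. So $\pi$ does not decide membership for arbitrary lattice points, and this is why we cut $u$ into tiles rather than unit vectors.

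## 4. Arbitrary signs

This section is not needed for Theorem 1. To prove Theorem 2, we tile the positive and negative parts separately. Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, taken coordinatewise.

*Proof of Theorem 2.* As before, let $r\ge1$ bound the support sizes in $A$. Normality is clear, and it suffices to find generators of bounded norm.

Let $I_+$ and $I_-$ be the sets of odd and even positive integers, and put $H_\pm=I_\pm\cap[2r]$. A *signed tile* is an $H_+$-tile supported in $I_+$, or the negative of an $H_-$-tile supported in $I_-$. Define
$$\pi(x)=\bigl(x_1,\dots,x_{2r},\ x(I_+),\ x(I_-)\bigr).$$

**Step 1.** Given $u\in\mathbb Z^\infty$, apply the subtraction procedure to $u^+$ and to $u^-$. Their supports are finite and disjoint. So a single permutation moves the support of $u^\pm$ into $I_\pm$ and its leftover positions into $H_\pm$. After this permutation, $u$ is a sum of signed tiles.

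**Step 2.** Let $z$ be a sum of signed tiles with $\pi(z)=\pi(c)$, where $c=\sum_k\lambda_k\sigma_k(a_k)\in C$ as before. We show that $z\in C$. Since $I_+$ and $I_-$ are disjoint, $z^\pm$ is a sum of $H_\pm$-tiles supported in $I_\pm$.

Let $p^{(k)},q^{(k)}\in\mathbb R^r_{\ge0}$ be the decreasing rearrangements of $a_k^+$ and $a_k^-$. Put $p=\sum_k\lambda_kp^{(k)}$ and $q=\sum_k\lambda_kq^{(k)}$. Then
$$\|z^+\|=c(I_+)\le\|p\|,\qquad z^+(L)=c(L)\le s_{|L|}(p)\quad\text{for }L\subseteq H_+,$$
$$\|z^-\|=-c(I_-)\le\|q\|,\qquad z^-(L)=-c(L)\le s_{|L|}(q)\quad\text{for }L\subseteq H_-.$$
Applying the Lemma to $z^+$ and to $z^-$ gives
$$-s_{|L|}(q)\le z(L)\le s_{|L|}(p)\qquad\text{for all finite }L\subset\mathbb N.$$

Choose $n\ge2r$ with $z\in\mathbb R^n$, and set
$$w=(p_1,\dots,p_r,0,\dots,0,-q_r,\dots,-q_1)\in\mathbb R^n.$$
This vector is decreasing in $\mathbb R^n$. It is a combination of permutations of the $a_k$ with coefficients $\lambda_k$, so $w\in C$ and $s_n(w)=c(\mathbb N)=z([n])$.

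Let $L\subseteq[n]$ have size $l$. If $l\le n-r$, then $z(L)\le s_l(p)=s_l(w)$. If $l>n-r$, then
$$z(L)=z([n])-z([n]\setminus L)\le s_n(w)+s_{n-l}(q)=s_l(w).$$
Rado's theorem now gives $z\in C$.

**Step 3** of Section 3 applies word for word, with signed tiles in place of tiles. $\square$
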